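\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ev}{E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Erasure Welch Bound\\ from One Orthogonal Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The erasure Welch bound of Haikin, Zamir and Gavish bounds from below the
expected moments of orders $d=2,3,4$ of a random subset of a unit-norm frame.
It equals the $d$-th moment of Wachter's MANOVA distribution, plus a
finite-size correction when $d=4$. We give a short proof of the whole theorem,
including the correction and the cases of equality. We split the square of the
subset's frame operator into three orthogonal parts, of degrees zero, one and
two in the centered selection variables. The fourth moment is then a sum of
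three squared norms, and each is bounded on its own. Tight frames minimize the
first two, and equiangular tight frames also minimize the third. The same
expansion gives the second and third moments.
\end{abstract}

\section{Introduction}
A frame is often designed as a whole but used only in part. In multiple access,
the part consists of the spreading sequences of the active users. In compressed
sensing it consists of the columns on the support of the signal, and in analog
coding of the vectors that survive the erasures. Performance in each case
depends on the spectrum of a random subframe; see the survey \cite{HGMZ}.

The Welch bound \cite{Welch} says that tight frames minimize the second
spectral moment of the full frame. Haikin, Zamir and Gavish \cite{HZG} extended
it to random subframes and to the third and fourth moments. Their
\emph{Erasure Welch Bound} (EWB), also presented in \cite[Thm.~4.1]{Haikin} and
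\cite[Thm.~10.1]{HGMZ}, singles out equiangular tight frames at the fourth
moment. Its main term is a moment of the MANOVA distribution \cite{Wachter}.
That random subsets of large equiangular tight frames follow this distribution
was observed in \cite{HZG17}, proved for real frames of redundancy two by
Magsino, Mixon and Parshall \cite{MMP}, and proved in general by Kunisky
\cite{Kunisky}.

The proof in \cite{HZG} writes a moment as a sum over cycles of correlations,
and sorts the cycles by which indices coincide. For $d=4$ there are fifteen
such patterns, of seven types. The sums over three-cycles and four-cycles of
distinct indices have no fixed sign. They are eliminated by successive
comparisons with the unerased frame, and the remaining terms are regrouped
until they can be bounded.

In this paper we avoid the enumeration, the elimination and the regrouping. If
$S$ is the frame operator of the random subset, then $\tr(S^4)$ is the squared
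norm of $S^2$, and $S^2$ is only \emph{quadratic} in the selection variables.
Once these variables are centered, Pythagoras' theorem splits the fourth moment
into three terms that can be bounded separately.

The tool is the classical Hoeffding decomposition \cite{Hoeffding}, also called
the $p$-biased Fourier expansion \cite[Ch.~8]{ODonnell}. Centered selection
variables were applied to the asymptotics of tight frames in \cite{Kunisky}.
Two elementary estimates are shared with \cite{HZG} and are proved again below:
Jensen's inequality for the eigenvalues of the full frame, and the comparison
of fourth and second powers of the correlations. The contribution here is the
orthogonal splitting of $S^2$ and its term-by-term estimate.

\section{Notation and Setup}
Let $F=[f_1|\cdots|f_n]$ have unit-norm columns in $\mathbb R^m$ or
$\mathbb C^m$, with $n\ge m$ and $n\ge2$. A prime denotes the conjugate
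transpose, and $c_{ij}=f_i'f_j$. Put
\[
\gamma=\frac mn,\quad \lambda=\frac nm,\quad x=\lambda-1,\quad
w=\frac1n\sum_{i\ne j}|c_{ij}|^2,
\]
where the sum is over ordered pairs. We work with the rank-one projections
$Q_i=f_if_i'$ and their sum $T=FF'$. The frame is a \emph{uniform tight frame}
(UTF) if $T=\lambda I_m$. It is an \emph{equiangular tight frame} (ETF) if, in
addition, $|c_{ij}|$ is the same for all $i\ne j$. Hermitian matrices carry the
real inner product $\ip{U}{V}=\tr(UV)$, with norm $\|\cdot\|$. In particular,
$\|Q_i\|=1$.

Let $b_1,\dots,b_n$ be independent Bernoulli$(p)$ variables, let
$P=\operatorname{diag}(b_1,\dots,b_n)$, and write $q=1-p$. The frame operator
of the random subset and its expected moments are
\[
S=FPF'=\sum_i b_iQ_i,\qquad m_d=\frac1n\Ev\tr(S^d).
\]
All these moments vanish when $p=0$, so we take $0<p\le1$.

\begin{lemma}\label{jensen}
If $g$ is a polynomial of degree at least two with nonnegative coefficients,
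then
\[
\frac1n\tr g(T)\ge \frac{g(\lambda)}{\lambda},
\]
and equality holds exactly when $F$ is a UTF.
\end{lemma}
\begin{IEEEproof}
The $m$ eigenvalues of $T$ are nonnegative with mean $\tr(T)/m=\lambda$, and
$g$ is strictly convex on $[0,\infty)$. Hence $\tr g(T)\ge m\,g(\lambda)$, with
equality exactly when every eigenvalue is $\lambda$.
\end{IEEEproof}

Since $\frac1n\tr(T^2)=1+w$, the choice $g(t)=t^2$ gives the Welch bound
\begin{equation}\label{welch}
w\ge x,\quad\text{with equality iff $F$ is a UTF.}
\end{equation}

\section{Main Result}
In the normalization of \cite{HZG}, the MANOVA$(\gamma,p)$ law is the
probability distribution $\rho$ given by
\begin{align*}
\min(p,\gamma)\,\rho(dt)
={}&\frac{\sqrt{(t-r_-)(r_+-t)}}{2\pi t(\lambda-t)}\,
     \mathbf 1_{(r_-,r_+)}(t)\,dt\\
&+(p+\gamma-1)^+\,\delta_\lambda(dt),
\end{align*}
where $r_\pm=(\sqrt{px}\pm\sqrt q)^2$. We abbreviate
\[
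M_d=m^{\rm MANOVA}(\gamma,p,d)=\min(p,\gamma)\int t^d\rho(dt).
\]

\begin{theorem}[Erasure Welch Bound \cite{HZG}]\label{main}
Every $m$-by-$n$ unit-norm frame satisfies
\[
m_2\ge M_2,\qquad m_3\ge M_3,\qquad
m_4\ge M_4+\frac{p^2q^2x^2}{n-1}.
\]
Each of the first two bounds is attained exactly by the UTFs. The third is
attained exactly by the ETFs when $0<p<1$, and exactly by the UTFs when $p=1$.
\end{theorem}

The restriction $0<p<1$ in the characterization of ETFs is implicit in
\cite{HZG}: without erasures, the moments depend only on $T$.

The MANOVA moments in the theorem are explicit polynomials:
\begin{align}
M_2&=p+p^2x,\label{M2}\\[2pt]
M_3&=p+3p^2x+p^3(x^2-x)\nonumber\\
   &=p\lambda M_2+pq(1+2px),\label{M3}\\[2pt]
M_4&=p+6p^2x+p^3(6x^2-4x)+p^4(x^3-3x^2+x)\nonumber\\
   &=\lambda M_2^2+pq(1+2px)^2+p^2q^2x.\label{M4}
\end{align}
The first line of each formula is the closed form quoted in \cite{HZG}; for
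completeness, the Appendix evaluates the integrals. The second lines of
\eqref{M3} and \eqref{M4} multiply out to the first, using $\lambda=1+x$ and
$q=1-p$. The proof produces these second lines, one summand at a time.

\section{Proof of Theorem \ref{main}}
For $i\ne j$ let $C_{ij}=Q_iQ_j+Q_jQ_i$. From $Q_i^2=Q_i$ and
$Q_iQ_jQ_i=|c_{ij}|^2Q_i$ we get
\begin{equation}\label{pair}
\ip{Q_i}{C_{ij}}=2|c_{ij}|^2,\qquad
\|C_{ij}\|^2=2|c_{ij}|^2+2|c_{ij}|^4 .
\end{equation}
Since $b_i^2=b_i$, we have $S^2=\sum_ib_iQ_i+\sum_{i<j}b_ib_jC_{ij}$.
Substituting $b_i=p+\xi_i$ and using $\sum_{i<j}C_{ij}=T^2-T$ gives
\begin{align}
S&=pT+\sum_i\xi_iQ_i,\label{S1}\\
S^2&=A+\sum_i\xi_iB_i+\sum_{i<j}\xi_i\xi_jC_{ij},\label{S2}
\end{align}
where
\[
A=pqT+p^2T^2,\qquad B_i=Q_i+p\sum_{j:\,j\ne i}C_{ij}.
\]
The $\xi_i$ are independent, with mean zero and variance $pq$. Hence the random
variables $1$, $\xi_i$ and $\xi_i\xi_j$ $(i<j)$ are \emph{mutually orthogonal},
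with mean squares $1$, $pq$ and $p^2q^2$.

We need one observation about $A$ and one about the $B_i$. First, $A=a(T)$ for
$a(t)=pqt+p^2t^2$, and $a(\lambda)=\lambda M_2$. Lemma~\ref{jensen}, applied to
$a(t)$, $ta(t)$ and $a(t)^2$, gives
\begin{equation}\label{A}
\frac{\tr A}{n}\ge M_2,\quad
\frac{\ip{T}{A}}{n}\ge\lambda M_2,\quad
\frac{\|A\|^2}{n}\ge\lambda M_2^2,
\end{equation}
each with equality iff $F$ is a UTF. Second, by \eqref{pair},
\begin{equation}\label{QB}
\frac1n\sum_i\ip{Q_i}{B_i}=1+2pw.
\end{equation}

\noindent\textbf{Second moment:}
By \eqref{S2} and \eqref{A}, $m_2=\frac1n\tr A\ge M_2$, with equality iff $F$
is a UTF.

\medskip
\noindent\textbf{Third moment:}
Pairing \eqref{S1} with \eqref{S2}, and using orthogonality and \eqref{QB},
\[
m_3=\frac1n\Ev\ip{S}{S^2}=\frac pn\ip{T}{A}+pq(1+2pw).
\]
By \eqref{A} and \eqref{welch}, this is at least
$p\lambda M_2+pq(1+2px)=M_3$, with equality iff $F$ is a UTF.

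\medskip
\noindent\textbf{Fourth moment:}
Since $m_4=\frac1n\Ev\|S^2\|^2$, orthogonality in \eqref{S2} gives
\begin{equation}\label{pyth}
m_4=\frac{\|A\|^2}{n}+\frac{pq}{n}\sum_i\|B_i\|^2
    +\frac{p^2q^2}{n}\sum_{i<j}\|C_{ij}\|^2 .
\end{equation}
The first term is bounded in \eqref{A}. For the second, apply Cauchy--Schwarz
to \eqref{QB}, recalling that $\|Q_i\|=1$:
\begin{equation}\label{B}
\frac1n\sum_i\|B_i\|^2\ge(1+2pw)^2.
\end{equation}
For the third, use \eqref{pair} and apply Cauchy--Schwarz to the $n(n-1)$
numbers $|c_{ij}|^2$:
\begin{equation}\label{C}
\frac1n\sum_{i<j}\|C_{ij}\|^2
=w+\frac1n\sum_{i\ne j}|c_{ij}|^4\ge w+\frac{w^2}{n-1},
\end{equation}
with equality iff these numbers are all equal. As $w\ge x\ge0$,
\[
m_4\ge\lambda M_2^2+pq(1+2px)^2+p^2q^2\Big(x+\frac{x^2}{n-1}\Big),
\]
which by \eqref{M4} is the claimed bound.

If $0<p<1$, equality forces equality in \eqref{A} and \eqref{C}, so $F$ is an
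ETF. Conversely, every UTF has $w=x$ and
\[
B_i=Q_i+p\,(Q_iT+TQ_i-2Q_i)=(1+2px)Q_i,
\]
so it attains \eqref{A} and \eqref{B}, and an ETF attains \eqref{C} as well.
If $p=1$, only the first term of \eqref{pyth} remains, and equality holds iff
$F$ is a UTF. \hfill$\Box$

\section{Discussion and Future Work}
Identity \eqref{pyth} explains the equality cases of the EWB. Tightness alone
is enough to minimize the parts of $S^2$ of degrees zero and one. The part of
degree two is orthogonal to both $I_m$ and $S$, so the second and third moments
do not see it. It first contributes at $d=4$, and it is the source of both the
finite-size correction and the equiangularity condition. Indeed, for a UTF the
only slack is in \eqref{C}, and therefore
\[
m_4-M_4-\frac{p^2q^2x^2}{n-1}
=\frac{p^2q^2}{n}\sum_{i\ne j}\Big(|c_{ij}|^2-\frac{x}{n-1}\Big)^2 .
\]

An expansion of $S^3$ would express $m_5$ and $m_6$ in the same way. Its
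coefficients bring in the phases of the triple products $c_{ij}c_{jk}c_{ki}$,
so further estimates would be needed. The extension of the EWB to $d\ge5$,
proposed in \cite{HZG}, is not addressed here.

\section*{Appendix: The MANOVA Moments}
This calculation does not involve the frame. If $p=1$ or $\gamma=1$, then
$\rho=\delta_\lambda$ and \eqref{M2}--\eqref{M4} are immediate. Otherwise put
$u=q+px$ and $v=pqx$, so that $r_\pm=u\pm2\sqrt v$. Multiplying $\rho$ by
$\lambda-t$ removes its atom, and so
\[
\lambda M_d-M_{d+1}
=\frac1{2\pi}\int_{r_-}^{r_+}t^{d-1}\sqrt{4v-(t-u)^2}\,dt .
\]
For $d=0,1,2,3$, these standard semicircle integrals equal
\[
\frac{u-\sqrt{u^2-4v}}2=\min(px,q),\quad v,\quad vu,\quad v(u^2+v).
\]
Since $\lambda M_0=\min(p\lambda,1)=p+\min(px,q)$, we obtain $M_1=p$. Then
$M_2=\lambda p-v$, $M_3=\lambda M_2-vu$ and $M_4=\lambda M_3-v(u^2+v)$, which
expand to \eqref{M2}--\eqref{M4}.

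\begin{thebibliography}{10}
\bibitem{HGMZ} M.~Haikin, M.~Gavish, D.~G. Mixon and R.~Zamir, ``Asymptotic
frame theory for analog coding,'' \emph{Found. Trends Commun. Inf. Theory},
2021; arXiv:2108.12618.

\bibitem{Welch} L.~R. Welch, ``Lower bounds on the maximum cross correlation of
signals,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, pp.~397--399, 1974.

\bibitem{HZG} M.~Haikin, R.~Zamir and M.~Gavish, ``Frame moments and Welch
bound with erasures,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018;
arXiv:1801.04548.

\bibitem{Haikin} M.~Haikin, ``Analog coding frame-work,'' thesis, 2018;
arXiv:1809.07315.

\bibitem{Wachter} K.~W. Wachter, ``The limiting empirical measure of multiple
discriminant ratios,'' \emph{Ann. Statist.}, vol.~8, pp.~937--957, 1980.

\bibitem{HZG17} M.~Haikin, R.~Zamir and M.~Gavish, ``Random subsets of
structured deterministic frames have MANOVA spectra,'' \emph{Proc. Natl. Acad.
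Sci. USA}, vol.~114, 2017; arXiv:1701.01211.

\bibitem{MMP} M.~Magsino, D.~G. Mixon and H.~Parshall, ``Kesten--McKay law for
random subensembles of Paley equiangular tight frames,'' \emph{Constr.
Approx.}, vol.~53, pp.~381--402, 2021.

\bibitem{Kunisky} D.~Kunisky, ``Generic MANOVA limit theorems for products of
projections,'' arXiv:2301.09543, 2023.

\bibitem{Hoeffding} W.~Hoeffding, ``A class of statistics with asymptotically
normal distribution,'' \emph{Ann. Math. Statist.}, vol.~19, pp.~293--325, 1948.

\bibitem{ODonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.
\end{thebibliography}
\end{document}
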